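\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{url}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Psit}{\widetilde{\Psi}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ND}{\mathcal N}
\newcommand{\Pa}{\mathcal P}

\begin{document}

\title[Sharp regularity and singular sets on spheres]{Sharp interior regularity and singular sets of isotropic positive definite functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

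\begin{abstract}
We determine the interior regularity of isotropic positive definite functions on spheres of every dimension. Smoothness of any real order $s\ge0$ at zero on the $d$-dimensional sphere implies H\"older--Zygmund smoothness of order $s+(d-1)/2$ in the interior, and this is sharp at all interior points simultaneously. Earlier optimality results concerned even $s$, integer orders, and a single point. We also characterize the restrictions of these functions to interior intervals, and we study the set on which the first non-guaranteed derivative fails to exist. Every $G_\delta$ set occurs. In odd dimensions the sets that occur are exactly the unions of a $G_\delta$ set and a null $G_{\delta\sigma}$ set. In even dimensions such a union occurs if its second part has Hausdorff dimension less than one, but some null $F_\sigma$ set does not occur.
\end{abstract}
\maketitle

\section{Introduction}

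The correlation function of an isotropic random field on a sphere of dimension at least two is automatically smoother at interior distances than it need be at distance zero. We determine the exact size of this effect. For background see~\cite{Gneiting2013}, and for the corresponding differentiability problem in $\R^d$ see~\cite{Gneiting1999}.

Let $\Sph^d$ be the unit sphere of $\R^{d+1}$, $d\ge1$, with geodesic distance $\vartheta$. We write $\Psi_d$ for the class of continuous $\psi:[0,\pi]\to\R$ with $\psi(0)=1$ such that the matrix $(\psi(\vartheta(x_i,x_j)))_{i,j}$ is positive semidefinite for every finite family of distinct points of $\Sph^d$. If all these matrices are positive definite, we write $\psi\in\Psi_d^+$. Derivatives are always finite and two-sided, and derivatives at zero are those of $t\mapsto\psi(|t|)$.

The following theorem summarizes what is known about integer orders.

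\begin{theorem}\label{thm:known}
Let $d\ge1$ and $k\ge0$ be integers, and put $r_0:=2k+\lfloor(d-1)/2\rfloor$. Every $\psi\in\Psi_d$ with $2k$ derivatives at zero lies in $C^{r_0}(0,\pi)$. For some such $\psi$, there is a point of $(0,\pi)$ at which $\psi^{(r_0+1)}$ does not exist.
\end{theorem}

The first assertion, and the second for odd $d$, are due to Ziegel~\cite{Ziegel2014} for $k=0$ and to Tr\"ubner and Ziegel~\cite{TZ2017} in general. Even dimensions were settled by Ge~\cite[Theorem~1.2]{Ge2026}. Ge's examples fail at $\pi/2$, lie in $\Psi_d^+\setminus\Psi_{d+1}$, and do not have $2k+2$ derivatives at zero. These results leave open the true, possibly fractional, gain in regularity, and the size and shape of the set where the next derivative fails.

For real $s\ge0$, let $\Psi_d(s)$ consist of those $\psi\in\Psi_d$ for which
\begin{equation}\label{eq:order}
 \psi(\theta)=P(\theta)+O(\theta^s)\quad(\theta\downarrow0)
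 \qquad\text{for some even polynomial }P,
\end{equation}
and put $\Psi_d^+(s):=\Psi_d(s)\cap\Psi_d^+$. For $s\le2$ the condition is $1-\psi(\theta)=O(\theta^s)$. For $s=2k$ it is exactly the hypothesis of Theorem~\ref{thm:known}; see Section~\ref{sec:origin}. Let $\Nzero:=\{0,1,\ldots\}$ and $\Delta_hf(\theta):=f(\theta+h)-f(\theta)$.

\begin{theorem}[The sharp exponent]\label{thm:sharp}
Let $d\ge1$, let $s\ge0$ be real, and put $\sigma:=s+(d-1)/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\psi\in\Psi_d(s)$ and $r>\sigma$ is an integer, then $\Delta_h^r\psi=O(h^\sigma)$ as $h\downarrow0$, uniformly on compact subsets of $(0,\pi)$. If $s\in2\Nzero$, then $O$ may be replaced by $o$.
\item If $s\notin2\Nzero$, there is $\psi\in\Psi_d^+(s)$ such that, for every $\theta\in(0,\pi)$ and every polynomial $P$,
\[
 \limsup_{h\downarrow0}\frac{|\psi(\theta+h)-P(h)|}{h^\sigma}>0.
\]
\item If $s\in2\Nzero$ and $\omega$ is a positive nondecreasing function with $\omega(h)=o(h^\sigma)$ as $h\downarrow0$, there is $\psi\in\Psi_d^+(s)$ such that, for every $\theta\in(0,\pi)$ and every polynomial $P$,
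\[
 \limsup_{h\downarrow0}\frac{|\psi(\theta+h)-P(h)|}{\omega(h)}=\infty.
\]
\end{enumerate}
\end{theorem}

The gain is therefore exactly $(d-1)/2$, whatever the parity of $d$. For $d=2m$ and $s=2k+\frac12$, we obtain a function with all the properties listed in Ge's theorem whose derivative of order $2k+m$ exists \emph{nowhere} in $(0,\pi)$. If instead $s>2k+\frac12$, this derivative exists and is continuous for every $\psi\in\Psi_d(s)$; see Corollary~\ref{cor:index}.

Behind part~(i) lies an exact description of the interior behaviour. We say that a finite positive measure $\nu$ on $\R$ satisfies $(T_s)$ if
\[
 \int|\xi|^s\dd\nu(\xi)<\infty\quad(s\in2\Nzero),
 \qquad
 \nu\{|\xi|\ge N\}=O(N^{-s})\quad(s\notin2\Nzero).
\]
Write $\widehat g(\xi):=\int g(t)e^{-i\xi t}\dd t$. Let $\mathcal X_d(s)$ be the space of real continuous functions $g$ with compact support in $(0,\pi)$ for which the measure $(1+|\xi|)^{(d-1)/2}|\widehat g(\xi)|\dd\xi$ is finite and satisfies $(T_s)$.

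\begin{theorem}[Interior restrictions]\label{thm:trace}
Let $d\ge1$ and $s\ge0$, and let $I\subset(0,\pi)$ be a compact interval. A function $g:I\to\R$ has a positive multiple that extends to a member of $\Psi_d(s)$ if and only if $g$ extends to a member of $\mathcal X_d(s)$. In that case the first extension can be chosen in $\Psi_d^+(s)$.
\end{theorem}

Finally we return to the setting of Theorem~\ref{thm:known}. Call $E\subset(0,\pi)$ a \emph{$(d,k)$-singular set} if, for some $\psi\in\Psi_d(2k)$,
\[
 E=\{\theta\in(0,\pi):\psi^{(r_0+1)}(\theta)\text{ does not exist}\}.
\]
Theorem~\ref{thm:known} says that a nonempty singular set exists. Below, ``null'' refers to Lebesgue measure.

\begin{theorem}[Singular sets]\label{thm:sets}
Let $d\ge1$ and $k\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $G\subset(0,\pi)$ be a $G_\delta$ set, and let $Z\subset(0,\pi)$ be a countable union of $G_\delta$ sets, each of Hausdorff dimension less than one. Then $G\cup Z$ is $(d,k)$-singular.
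\item If $d$ is odd, a subset of $(0,\pi)$ is $(d,k)$-singular if and only if it is the union of a $G_\delta$ set and a null $G_{\delta\sigma}$ set.
\item If $d$ is even, the condition in \textup{(ii)} is necessary but not sufficient: some null $F_\sigma$ subset of $(0,\pi)$ is not $(d,k)$-singular.
\item The family of $(d,k)$-singular sets depends only on the parity of $d$, and each of them is realized by a function in $\Psi_d^+(2k)$.
\end{enumerate}
\end{theorem}

The condition in (ii) is the one by which Zahorski~\cite{Zahorski1946} characterized the nondifferentiability sets of continuous functions. By (iii), the bound on the Hausdorff dimension in (i) cannot be weakened to measure zero when $d$ is even. We do not obtain a geometric description of the null sets of dimension one that occur in that case; Proposition~\ref{prop:reduction} gives an exact analytic description.

Our method replaces dimension walks by a local comparison with Fourier transforms. Such a comparison is known for signed coefficients. Cazzaniga and Meaney~\cite{CM1982} identified absolutely convergent Jacobi series, away from the endpoints, with weighted absolutely convergent cosine series, following Gatesoupe's work on radial Fourier transforms~\cite{Gatesoupe1971}. We claim no novelty for Proposition~\ref{prop:local} when $s\in2\Nzero$, nor for the resulting case of Theorem~\ref{thm:sharp}(i). The further ingredients are the extension to all real $s$, a way to remove negative coefficients without creating singularities, and a differentiation theorem for a singular measure.

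Section~2 translates \eqref{eq:order} into a condition on Schoenberg sequences. Section~3 contains the local comparison and proves Theorem~\ref{thm:trace}. Sections~4 and~5 prove Theorems~\ref{thm:sharp} and~\ref{thm:sets}, and Section~6 computes the differentiability index for every real $s$.

\section{Schoenberg sequences and the order at the origin}\label{sec:origin}

Throughout, $\lambda:=(d-1)/2$. The letters $c$ and $C$ denote positive constants that may vary between occurrences.

\subsection{Gegenbauer expansions}

Put $\varphi_n(\theta):=C_n^\lambda(\cos\theta)/C_n^\lambda(1)$, where $C_n^\lambda$ is the Gegenbauer polynomial, and $\varphi_n(\theta):=\cos n\theta$ if $d=1$. By Schoenberg~\cite{Schoenberg1942}, the cone $\Psit_d:=\{a\psi:a\ge0,\ \psi\in\Psi_d\}$ consists of the series
\[
 \sum_{n=0}^\infty b_n\varphi_n,\qquad b_n\ge0,\qquad\sum_{n=0}^\infty b_n<\infty.
\]
We call $(b_n)$ the Schoenberg sequence. Schur's product theorem shows that $\Psit_d$ is closed under multiplication. If every $b_n$ is positive, the kernel is strictly positive definite: by the addition formula, a vanishing quadratic form yields a finitely supported measure that annihilates all spherical harmonics.

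We need three classical facts. First, $\varphi_n$ is a convex combination of $1,\cos\theta,\ldots,\cos n\theta$ \cite[Eq.~18.5.11]{DLMF}. Thus there is a random variable $X_n$ with
\begin{equation}\label{eq:cos}
 \varphi_n(\theta)=\E\cos(X_n\theta),\qquad|X_n|\le n,\qquad
 \E X_n^2=-\varphi_n''(0)=\frac{n(n+d-1)}d.
\end{equation}
In particular $|\varphi_n|\le1$ and $|\varphi_n^{(j)}|\le n^j$, so the function
\[
 q:=\sum_{n=0}^\infty2^{-n}\varphi_n
\]
is smooth and even. Second, $U_n:=(\sin\theta)^\lambda\varphi_n$ satisfies \cite[Sec.~4.7]{Szego}
\begin{equation}\label{eq:ode}
 -U_n''+QU_n=(n+\lambda)^2U_n,\qquad Q(\theta):=\lambda(\lambda-1)/\sin^2\theta.
\end{equation}
Third, Darboux's formula \cite[Theorem~8.21.8]{Szego} gives a constant $c_\lambda>0$ such that
\begin{equation}\label{eq:darboux}
 U_n(\theta)=c_\lambda n^{-\lambda}
 \Bigl(\cos\bigl((n+\lambda)\theta-\tfrac{\lambda\pi}2\bigr)+O(n^{-1})\Bigr),
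\end{equation}
uniformly on compact subsets of $(0,\pi)$. It follows that $\int_0^\pi U_n^2\ge c(1+n)^{-2\lambda}$.

\subsection{A tail criterion at the origin}

A summable real sequence $(c_n)$ is said to satisfy $(T_s)$ if the measure with mass $|c_n|$ at $n$ does. Fix any $M>s$. Let $\mathcal W_s$ consist of the single weight $(1+|\xi|)^s$ if $s\in2\Nzero$, and of the weights
\[
 N^s\min\{1,(1+|\xi|)/N\}^M,\qquad N\ge1,
\]
otherwise. Summation over dyadic ranges of $|\xi|$ shows that
\begin{equation}\label{eq:weights}
 \nu\text{ is finite and satisfies }(T_s)
 \quad\Longleftrightarrow\quad
 \sup_{w\in\mathcal W_s}\int w\dd\nu<\infty.
\end{equation}
Every $w\in\mathcal W_s$ obeys
\begin{equation}\label{eq:moderate}
 w(x)\le w(y)\bigl(1+\bigl||x|-|y|\bigr|\bigr)^M.
\end{equation}

Tr\"ubner and Ziegel~\cite[Lemma~2.1(a)]{TZ2017} showed that $\psi\in\Psi_d$ has $2k$ derivatives at zero if and only if its Schoenberg sequence satisfies $(T_{2k})$. The next lemma therefore identifies $\Psi_d(2k)$ with the class in Theorem~\ref{thm:known}. Criteria of this type are classical for cosine series~\cite{Boas1967}; see~\cite{MT2012} for related results on Jacobi series.

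\begin{lemma}\label{lem:origin}
A function $\psi\in\Psi_d$ belongs to $\Psi_d(s)$ if and only if its Schoenberg sequence $(b_n)$ satisfies $(T_s)$.
\end{lemma}

\begin{proof}
We may assume $s>0$. Suppose that \eqref{eq:order} holds, and let $p$ be the least integer with $2p\ge s$. By \eqref{eq:cos},
\[
 \sum_nb_n\,\E\Bigl(2\sin\frac{X_nh}2\Bigr)^{2p}
 =\sum_{i=-p}^p(-1)^i\binom{2p}{p+i}\psi(|ih|)=O(h^s),
\]
since a difference of order $2p$ of a polynomial is $O(h^{2p})$. If $nh\le2$, the expectation is at least $(h/2)^{2p}\,\E X_n^{2p}\ge c(nh)^{2p}$, by Jensen's inequality. Hence
\[
 \sum_{n\le2/h}n^{2p}b_n=O(h^{s-2p}).
\]
For $s=2p$ this is $(T_s)$. Otherwise $h=1/N$ gives $\sum_{N\le n\le2N}b_n=O(N^{-s})$, and dyadic summation gives $(T_s)$.

Conversely, assume $(T_s)$, and now choose $p$ with $2p\le s<2p+2$. Then $\sum n^{2p}b_n<\infty$. The Taylor polynomial $P_n$ of $\varphi_n$ of order $2p$ at zero is even, and
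\[
 |\varphi_n(\theta)-P_n(\theta)|\le2\min\{(n\theta)^{2p},(n\theta)^{2p+2}\}.
\]
The series $P:=\sum b_nP_n$ defines an even polynomial. If $s=2p$, then \eqref{eq:order} follows at once. If $s>2p$, then
\[
 |\psi(\theta)-P(\theta)|
 \le C\sum_{j\ge0}2^{-js}\min\{(2^j\theta)^{2p},(2^j\theta)^{2p+2}\}\le C\theta^s.\qedhere
\]
\end{proof}

\section{Localization and removal of the sign condition}

We first compare Gegenbauer series having real coefficients with Fourier integrals. We then show that positivity of the coefficients imposes no further restriction on interior regularity.

\subsection{Passage to the Fourier transform}

\begin{lemma}\label{lem:decay}
For $\eta\in C_c^\infty(0,\pi)$ and $L\in\Nzero$, there is $C$ such that
\[
 |\widehat{\eta\varphi_n}(\xi)|\le C(1+n)^{-\lambda}\bigl(1+\bigl||\xi|-n\bigr|\bigr)^{-L}
 \qquad(n\in\Nzero,\ \xi\in\R).
\]
\end{lemma}

\begin{proof}
After absorbing $(\sin\theta)^{-\lambda}$ into $\eta$, it suffices to estimate $J(\eta):=\widehat{\eta U_n}(\xi)$. By \eqref{eq:darboux}, $|J(\eta)|\le C_\eta(1+n)^{-\lambda}$. Equation~\eqref{eq:ode} and two integrations by parts give
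\[
 \bigl((n+\lambda)^2-\xi^2\bigr)J(\eta)=2i\xi J(\eta')+J(Q\eta-\eta'').
\]
Put $D:=\bigl|n+\lambda-|\xi|\bigr|$. If $D\ge1$, then $n+\lambda+|\xi|\ge\max\{1,|\xi|\}$, and so
\[
 |J(\eta)|\le D^{-1}\bigl(2|J(\eta')|+|J(Q\eta-\eta'')|\bigr).
\]
The two test functions on the right do not depend on $n$ or $\xi$. Iterating $L$ times proves the claim.
\end{proof}

\begin{proposition}\label{prop:local}
Let $s\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(c_n)$ satisfies $(T_s)$ and $\eta\in C_c^\infty(0,\pi)$ is real, then $\eta\sum c_n\varphi_n\in\mathcal X_d(s)$.
\item Every $g\in\mathcal X_d(s)$ equals $\sum c_n\varphi_n$ on $[0,\pi]$ for a sequence satisfying $(T_s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L\ge M+\lambda+2$. Lemma~\ref{lem:decay} and \eqref{eq:moderate} give
\[
 \int w(\xi)(1+|\xi|)^\lambda|\widehat{\eta\varphi_n}(\xi)|\dd\xi\le Cw(n),
\]
with $C$ independent of $n$ and of $w\in\mathcal W_s$. Multiplying by $|c_n|$, summing, and using \eqref{eq:weights} proves (a).

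For (b), choose $\eta\in C_c^\infty(0,\pi)$ equal to $(\sin\theta)^{2\lambda}$ on the support of $g$. The Gegenbauer coefficients of $g$ are $c_n=\int_0^\pi g\eta\varphi_n\big/\int_0^\pi U_n^2$. By Plancherel's theorem and Lemma~\ref{lem:decay},
\[
 |c_n|\le C(1+n)^\lambda\int|\widehat g(\xi)|\bigl(1+\bigl||\xi|-n\bigr|\bigr)^{-L}\dd\xi.
\]
Hence $\sum w(n)|c_n|\le C\int w(\xi)(1+|\xi|)^\lambda|\widehat g(\xi)|\dd\xi$, uniformly in $w\in\mathcal W_s$. Thus $(c_n)$ is summable and satisfies $(T_s)$. The series $\sum c_n\varphi_n$ converges uniformly, and its sum is $g$ by completeness of the Gegenbauer system.
\end{proof}

\subsection{Negative coefficients}

The next lemma provides a smooth member of $\Psit_d$ that equals $-1$ outside a small cap. Multiplication by it changes signs there and preserves positive definiteness.

\begin{lemma}\label{lem:bump}
For $0<\delta<\pi$, there is a function $\kappa_\delta$ with smooth even continuation such that $\kappa_\delta=0$ on $[\delta,\pi]$ and $\kappa_\delta-1\in\Psit_d$.
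\end{lemma}

\begin{proof}
Let $\mathrm dz$ be normalized surface measure. Choose a real $\beta\in C_c^\infty(0,\delta/2)$ with $\int_{\Sph^d}\beta(\vartheta(x,z))\dd z=1$, and define
\[
 \kappa_\delta(\vartheta(x,y)):=\int_{\Sph^d}\beta(\vartheta(x,z))\beta(\vartheta(y,z))\dd z.
\]
This kernel is smooth, isotropic, and positive semidefinite, and it vanishes for $\vartheta(x,y)\ge\delta$. Its Schoenberg coefficient of degree zero is its mean value, which is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Necessity follows from Lemma~\ref{lem:origin} and Proposition~\ref{prop:local}(a), with $\eta=1$ on $I$. Conversely, let $g\in\mathcal X_d(s)$. Proposition~\ref{prop:local}(b) gives $g=f_+-f_-$, where $f_\pm\in\Psit_d$ have Schoenberg sequences satisfying $(T_s)$. With $\delta:=\min I$, put
\[
 F:=g+\kappa_\delta(f_-+q)=q+f_++(\kappa_\delta-1)(f_-+q).
\]
The first expression shows that $F=g$ on $I$. The second shows that $F\in\Psit_d$ and that all its coefficients are positive. By Lemma~\ref{lem:origin}, $f_\pm$ have expansions of the form \eqref{eq:order}. So do the smooth even functions $q$ and $\kappa_\delta$, and hence so does $F$. Thus $F/F(0)\in\Psi_d^+(s)$.
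\end{proof}

This construction may create singularities in $(0,\delta)$. For Theorem~\ref{thm:sets} we need one that does not. For $\tau\ge0$, put
\[
 \norm g_{A^\tau}:=\int(1+|\xi|)^\tau|\widehat g(\xi)|\dd\xi.
\]
This norm is submultiplicative. Let $A^\tau_\loc$ be the space of real continuous $g$ on $(0,\pi)$ with $\norm{\eta g}_{A^\tau}<\infty$ for all $\eta\in C_c^\infty(0,\pi)$. It suffices to test the members $\eta_j\ge0$ of a fixed locally finite partition of unity in $C_c^\infty(0,\pi)$.

\begin{proposition}\label{prop:lift}
Every function in $\Psi_d(2k)$ belongs to $A_\loc^{2k+\lambda}$. Conversely, for $g\in A_\loc^{2k+\lambda}$ there are $\psi\in\Psi_d^+(2k)$ and $v,z\in C^\infty(0,\pi)$, with $v>0$, such that $\psi=vg+z$ on $(0,\pi)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:origin} and Proposition~\ref{prop:local}(a). For the second, put $\norm{\sum a_n\varphi_n}_*:=\sum(1+n)^{2k}|a_n|$. This norm is submultiplicative, because $\varphi_m\varphi_n\in\Psi_d$ is a convex combination of $\varphi_0,\ldots,\varphi_{m+n}$.

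By Proposition~\ref{prop:local}(b), $\norm{\eta_jg}_*<\infty$. Choose $\epsilon_j>0$ with $\sum\epsilon_j\norm{\eta_jg}_*<\infty$, and put $v:=\sum\epsilon_j\eta_j$. Then $vg=\sum c_n\varphi_n$ on $(0,\pi)$, with $\sum(1+n)^{2k}|c_n|<\infty$.

Lemma~\ref{lem:origin} gives $\norm{\kappa_\delta}_*<\infty$ for each $\delta$. Choose $0=n_1<n_2<\cdots$ with
\[
 \norm{\kappa_{1/j}}_*\sum_{n\ge n_j}(1+n)^{2k}|c_n|\le2^{-j}\qquad(j\ge2),
\]
and put $\delta(n):=1/j$ for $n_j\le n<n_{j+1}$. The series
\[
 F:=q+\sum_n\bigl(c_n+|c_n|\kappa_{\delta(n)}\bigr)\varphi_n
\]
converges absolutely in $\norm\cdot_*$. Each term lies in $\Psit_d$, since
\[
 c_n+|c_n|\kappa_{\delta(n)}=(c_n+|c_n|)+|c_n|(\kappa_{\delta(n)}-1).
\]
Hence $\psi:=F/F(0)\in\Psi_d^+(2k)$. Finally, $F-vg=q+\sum|c_n|\kappa_{\delta(n)}\varphi_n$. As $\delta(n)\to0$, the last sum is locally finite on $(0,\pi)$, and so it is smooth there. Dividing by $F(0)$ completes the proof.
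\end{proof}

\section{The sharp interior exponent}

The upper bound follows from Proposition~\ref{prop:local}. The examples are lacunary series in the manner of Weierstrass.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: The upper bound.}
Let $\eta\in C_c^\infty(0,\pi)$ equal $1$ near the given compact set. Put $g:=\eta\psi$ and $\mathrm d\nu:=(1+|\xi|)^\lambda|\widehat g|\dd\xi$. Then $\nu$ satisfies $(T_s)$, and Fourier inversion gives
\[
 \norm{\Delta_h^rg}_\infty
 \le C\int\min\{1,h|\xi|\}^r|\widehat g(\xi)|\dd\xi
 \le Ch^\lambda\int\min\{1,h|\xi|\}^{r-\lambda}\dd\nu(\xi).
\]
Here $r-\lambda>s$. If $s\notin2\Nzero$, the last integral is $O(h^s)$, by \eqref{eq:weights} with $M=r-\lambda$ and $N=1/h$. If $s\in2\Nzero$, it is $o(h^s)$ by dominated convergence, since $h^{-s}\min\{1,h|\xi|\}^{r-\lambda}\le|\xi|^s$. This proves (i).

\smallskip
\noindent\emph{Step 2: Construction of the examples.}
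Fix an integer $r>\sigma+1$. For $j\ge1$, let $\epsilon_j:=1$ in case (ii) and $\epsilon_j:=1/j!$ in case (iii). Given a positive integer $N_j$, write
\[
 h_j:=\pi/(N_j+\lambda),\qquad t_j:=\epsilon_jN_j^{-\sigma}.
\]
Choose the $N_j$ successively, so large that $N_j\ge jN_{j-1}$ for $j\ge2$ and
\begin{equation}\label{eq:choice}
 h_j^r\Bigl(1+\norm{q^{(r)}}_\infty+\sum_{i<j}N_i^r\Bigr)\le\frac{t_j}j.
\end{equation}
In case (iii), require also $\omega((r+1)h_j)\le t_j/j$. In both cases $t_{j+1}/t_j\to0$, so $\sum_{i>j}t_i=o(t_j)$. Define
\[
 F:=q+\sum_{j\ge1}\epsilon_jN_j^{-s}\varphi_{N_j},\qquad\psi:=F/F(0).
\]
The coefficients of $F$ are positive and summable, and they satisfy $(T_s)$. Thus $\psi\in\Psi_d^+(s)$.

\smallskip
\noindent\emph{Step 3: Irregularity at every point.}
Fix $\theta\in(0,\pi)$. For large $j$, let $y_j\in(\theta,\theta+h_j]$ satisfy $(N_j+\lambda)y_j-\lambda\pi/2\in\pi\mathbb Z$. For $n=N_j$, the cosine in \eqref{eq:darboux} alternates between $1$ and $-1$ at the points $y_j,y_j+h_j,\ldots,y_j+rh_j$. Therefore
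\[
 \epsilon_jN_j^{-s}\,|\Delta_{h_j}^r\varphi_{N_j}(y_j)|
 =\bigl(2^rc_\lambda(\sin\theta)^{-\lambda}+o(1)\bigr)t_j.
\]
By \eqref{eq:choice}, $q$ and the terms with $i<j$ contribute at most $t_j/j$ to $|\Delta_{h_j}^rF(y_j)|$. By \eqref{eq:darboux}, the terms with $i>j$ contribute $O(\sum_{i>j}t_i)=o(t_j)$. Hence
\begin{equation}\label{eq:lower}
 |\Delta_{h_j}^r\psi(y_j)|\ge ct_j\qquad\text{for all large }j.
\end{equation}
The corresponding difference of a fixed polynomial is $O(h_j^r)=o(t_j)$. Thus, given $P$, for each large $j$ there is $h\in(0,(r+1)h_j]$ with $|\psi(\theta+h)-P(h)|\ge ct_j$. In case (ii) we have $t_j\ge ch^\sigma$, and in case (iii) we have $t_j\ge j\omega(h)$.
\end{proof}

\section{From functions on the line to singular sets}

For a continuous function $u$, let $\ND(u)$ be the set of points at which it has no finite derivative. We use the following result of Zahorski~\cite{Zahorski1946}. Fowler and Preiss~\cite{FP2009} give a simpler proof of its second assertion.

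\begin{theorem}\label{thm:zahorski}
If $u$ is continuous on an open interval, then $\ND(u)$ is the union of a $G_\delta$ set and a null $G_{\delta\sigma}$ set. Every null $G_{\delta\sigma}$ subset of $\R$ equals $\ND(u)$ for some Lipschitz function $u$ on $\R$.
\end{theorem}

\subsection{Reduction to the first derivative}

For the Sobolev spaces $H^t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sobolev}
 H^t_\loc(0,\pi)\subset A^\tau_\loc\qquad(t>\tau+\tfrac12).
\end{equation}
In particular, Lipschitz functions lie in $A^0_\loc$. The case $t=1$, $\tau=\frac12$ is just outside \eqref{eq:sobolev}, and this is where the two parities separate.

\begin{proposition}\label{prop:reduction}
Put $\gamma:=0$ for odd $d$ and $\gamma:=\frac12$ for even $d$. The $(d,k)$-singular sets are exactly the sets $\ND(u)$ with $u\in A^\gamma_\loc$. Each is realized by a function in $\Psi_d^+(2k)$.
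\end{proposition}

\begin{proof}
We claim that $g\in A_\loc^{\tau+1}$ if and only if $g\in C^1$ and $g'\in A^\tau_\loc$. Necessity follows from the identity $(\eta g)'=\eta g'+\eta'g$. For sufficiency, $g\in A^0_\loc$ by \eqref{eq:sobolev}. The same identity shows that $g\in A_\loc^t$ implies $g\in A_\loc^{\min\{t,\tau\}+1}$, and iteration proves the claim.

Now $2k+\lambda=r_0+\gamma$. If $\psi\in\Psi_d(2k)$, Proposition~\ref{prop:lift} and the claim give $\psi^{(r_0)}\in A_\loc^\gamma$. Conversely, let $u\in A^\gamma_\loc$, and choose $g$ with $g^{(r_0)}=u$. Then $g\in A_\loc^{2k+\lambda}$. For $\psi=vg+z$ as in Proposition~\ref{prop:lift}, Leibniz' rule gives $\psi^{(r_0)}-vu\in C^1(0,\pi)$. Since $v$ is smooth and positive, $\ND(\psi^{(r_0)})=\ND(u)$.
\end{proof}

\subsection{Functions with prescribed singular sets}

For an interval $J$, let $aJ$ be the concentric interval of length $a|J|$.

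\begin{lemma}\label{lem:cover}
Let $G\subset(0,\pi)$ be a nonempty $G_\delta$ set. There are compact intervals $J_1,J_2,\ldots$, with $3J_j\subset(0,\pi)$, such that each $x\in G$ lies in $J_j$ for infinitely many $j$, and each $x\notin G$ lies in $3J_j$ for only finitely many $j$.
\end{lemma}

\begin{proof}
Write $G=\bigcap O_i$, with $O_i\subset(0,\pi)$ open and decreasing. For each $i$, take the maximal closed dyadic intervals $J$ with $3J\subset O_i$. They cover $O_i$. If $x\in3J$, maximality gives $0<\operatorname{dist}(x,\R\setminus O_i)\le C|J|$, so a given $x$ lies in only finitely many of these triples. Enumerate the intervals obtained for all $i$, keeping repetitions. A point outside $G$ lies in only finitely many $O_i$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:Gdelta}
For every $G_\delta$ set $G\subset(0,\pi)$, there is $u\in A_\loc^{1/2}$ that is differentiable at every point outside $G$ and satisfies
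\[
 \limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|}=\infty\qquad(x\in G).
\]
\end{lemma}

\begin{proof}
Assume $G\ne\emptyset$, and take $J_j$ from Lemma~\ref{lem:cover}. Choose smooth functions $0\le\chi_j\le1$, supported in $2J_j$ and equal to $1$ on $\frac32J_j$. Put
\[
 u_j(x):=a_j\chi_j(x)\cos N_jx,\qquad a_j:=N_j^{-2/3},\qquad a_0:=1.
\]
Then $\norm{u_j}_{A^{1/2}}\le a_j(1+N_j)^{1/2}\norm{\chi_j}_{A^{1/2}}$. We may therefore choose the $N_j$ successively so that
\begin{gather*}
 \norm{u_j}_{A^{1/2}}\le2^{-j},\qquad
 a_j\le\min\{2^{-j}|J_j|^2,\ a_{j-1}/4\},\\
 2\pi/N_j\le|J_j|/4,\qquad
 N_j^{1/3}\ge j\Bigl(1+\sum_{i<j}\norm{u_i'}_\infty\Bigr).
\end{gather*}
Thus $u:=\sum u_j\in A_\loc^{1/2}$.

If $x\notin3J_j$ and $u_j(y)\ne0$, then $|y-x|\ge|J_j|/2$. Hence $|u_j(y)|\le2^{2-j}|y-x|^2$ for all $y$. For $x\notin G$, it follows that $u(y)$ is a smooth function plus $O(|y-x|^2)$, so $u'(x)$ exists.

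If $x\in J_j$, the interval $[x,x+2\pi/N_j]$ contains points $y_\pm$ with $u_j(y_\pm)=\pm a_j$. Estimating the later and the earlier terms separately gives, for large $j$,
\[
 u(y_+)-u(y_-)\ge2a_j-\frac23a_j-\frac{2\pi}ja_j\ge a_j.
\]
So at one of the points $y_\pm$, the difference quotient based at $x$ has modulus at least $N_j^{1/3}/(4\pi)$. For $x\in G$ this happens for infinitely many $j$.
\end{proof}

The next proof uses a potential that is infinite exactly on a given small $G_\delta$ set, an idea that goes back to Deny~\cite{Deny1947}. We compose it with the familiar slowly oscillating function $\sin\log\log t$.

\begin{lemma}\label{lem:small}
Let $Z\subset(0,\pi)$ be a countable union of $G_\delta$ sets of Hausdorff dimension less than one. Then $Z=\ND(u)$ for some Lipschitz function $u\in A_\loc^{1/2}$.
\end{lemma}

\begin{proof}
We may assume $Z\ne\emptyset$. In Steps 1--3, $Z$ is itself a $G_\delta$ set and $\dim_HZ<\alpha<1$.

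\smallskip
\noindent\emph{Step 1: The potential.}
Apply Lemma~\ref{lem:cover} to $Z$. Cover $Z\cap J_j$ by countably many intervals with centres $x_{ji}\in J_j$ and radii $t_{ji}>0$ such that $\sum_it_{ji}^\alpha\le2^{-j}|J_j|^\alpha$. On $\R$, define
\[
 \phi_{ji}(x):=\min\Bigl\{1,\frac{t_{ji}^\alpha}{|x-x_{ji}|^\alpha}\Bigr\},\qquad
 p_j:=\min\Bigl\{1,\sum_i\phi_{ji}\Bigr\},\qquad
 V:=3+\sum_jp_j.
\]
We have $p_j=1$ on $Z\cap J_j$ and $p_j\le2^{-j}$ outside $3J_j$. Thus the lower semicontinuous function $V$ is infinite exactly on $Z$. Put
\[
 \Phi(t):=\sin\log\log t,\qquad f:=\Phi(V)\ \text{ on }\R\setminus Z,\qquad u(x):=\int_0^xf.
\]
Then $u$ is $1$-Lipschitz. Truncation at $1$ is $1$-Lipschitz, and so is $\Phi$ on $[3,\infty)$. Therefore
\[
 \norm{\Delta_hf}_{L^1(\R)}
 \le\sum_{j,i}t_{ji}^\alpha\int_\R\bigl||x+h|^{-\alpha}-|x|^{-\alpha}\bigr|\dd x
 \le C|h|^{1-\alpha}.
\]
As $|f|\le1$, also $\norm{\Delta_hf}_{L^2}^2\le C|h|^{1-\alpha}$. Hence $u\in H_\loc^{1+\epsilon}$ for $0<2\epsilon<1-\alpha$, and $u\in A_\loc^{1/2}$ by \eqref{eq:sobolev}.

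\smallskip
\noindent\emph{Step 2: Points outside $Z$.}
With $B:=4^\alpha/(1-\alpha)$, the function $W(x)=|x-x_0|^{-\alpha}$ satisfies
\begin{equation}\label{eq:A1}
 \frac1{|J|}\int_JW\le B\,W(x)\qquad\text{for all bounded intervals }J\text{ and all }x\in J.
\end{equation}
To see this, treat the cases $|x-x_0|\ge2|J|$ and $|x-x_0|<2|J|$ separately. Property \eqref{eq:A1} holds for positive constants and is preserved by positive multiples, countable sums, and truncation at $1$. It therefore holds for $\phi_{ji}$, $p_j$, and $V$.

Suppose that nonnegative functions $W_i$ satisfy \eqref{eq:A1}, that $x$ is a Lebesgue point of each, and that $\sum W_i(x)<\infty$. The mean of $|W_i-W_i(x)|$ over $J\ni x$ is at most $(B+1)W_i(x)$. By dominated convergence, $x$ is a Lebesgue point of $\sum W_i$. Consequently, $x$ is a Lebesgue point of $p_j$ if $\sum_i\phi_{ji}(x)<\infty$. The same is true if this sum is infinite, for then $p_j=1$ near $x$. Applying the observation again, every $x\notin Z$ is a Lebesgue point of $V$, and hence of $f$. Thus $u'(x)$ exists.

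\smallskip
\noindent\emph{Step 3: Points of $Z$.}
Let $x\in Z$, and put $a(h):=h^{-1}\int_x^{x+h}V$ for $h>0$. By \eqref{eq:A1}, $V\ge a(h)/B$ on $[x,x+h]$. In particular $a$ is finite and continuous, and lower semicontinuity gives $a(h)\to\infty$ as $h\downarrow0$. Since $|\Phi'(t)|\le1/(t\log t)$ and the mean of $|V-a(h)|$ is at most $2a(h)$, we have, for small $h$,
\[
 \Bigl|\frac{u(x+h)-u(x)}h-\Phi(a(h))\Bigr|\le\frac{2B}{\log(a(h)/B)}\longrightarrow0.
\]
By the intermediate value theorem, the right difference quotients at $x$ have upper limit $1$ and lower limit $-1$.

\smallskip
\noindent\emph{Step 4: Countable unions.}
Let $Z=\bigcup Z_n$, and let $u_n$ be the function just constructed for $Z_n$. Choose $\epsilon_n>0$ with $\epsilon_{n+1}\le\epsilon_n/4$ and $\epsilon_n\norm{\eta_ju_n}_{A^{1/2}}\le2^{-n}$ for $j\le n$. Then $u:=\sum\epsilon_nu_n$ is Lipschitz and lies in $A_\loc^{1/2}$. It is differentiable outside $Z$ by dominated convergence. If $n$ is the first index with $x\in Z_n$, the upper and lower limits of its right difference quotients at $x$ differ by at least $2\epsilon_n-2\sum_{i>n}\epsilon_i>0$.
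\end{proof}

\subsection{An obstruction in even dimensions}

By Theorem~\ref{thm:zahorski}, for every singular measure some Lipschitz function is nondifferentiable almost everywhere with respect to it. We show that this fails under the additional condition $\norm u_{A^{1/2}}<\infty$. The measure is in the tradition of Iva\v sev-Musatov's singular measures with critical Fourier decay; see K\"orner~\cite{Korner1977}. Here we need a bound for the sum of the moduli of the transforms of all its building blocks.

\begin{proposition}\label{prop:measure}
There is a probability measure $\mu$ on $[0,1]$, singular with respect to Lebesgue measure, such that every compactly supported Lipschitz function $u:\R\to\R$ with $\norm u_{A^{1/2}}<\infty$ is differentiable $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction of the measure.}
If $n$ is a power of two, the Rudin--Shapiro polynomial with $n$ coefficients $\pm1$ has modulus at most $\sqrt{2n}$ on the unit circle~\cite{Rudin1959}. Follow its coefficient sequence by the negative of that sequence. For every power of two $N\ge2$, this gives $N$ signs with sum zero whose polynomial has modulus at most $2\sqrt N$ on the circle.

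We define finite partitions $\Pa_j$ of $[0,1)$ into half-open dyadic intervals, starting with $\Pa_0:=\{[0,1)\}$. To obtain $\Pa_{j+1}$, divide each $I\in\Pa_j$ into intervals of equal length $\ell_I$. Choose the $\ell_I$ to be powers of two, \emph{pairwise distinct over all $I$ in all generations}, and so small that $\delta_j:=\max_{I\in\Pa_j}|I|$ satisfies
\begin{equation}\label{eq:mesh}
 \delta_{j+1}\le4^{-j-1}\min_{I\in\Pa_j}|I|.
\end{equation}
Let $\rho_I$ vanish outside $I$ and take the above signs, with $N=|I|/\ell_I$, on the successive pieces of $I$. Put
\[
 \rho_j:=\sum_{I\in\Pa_j}\rho_I,\qquad w_j:=\prod_{i<j}\bigl(1+\tfrac12\rho_i\bigr).
\]
On $I\in\Pa_j$, the function $w_j$ has a constant value $w_I\le(3/2)^j$. Since $|I|\le4^{-j}$, we have $w_I|I|^{1/2}\le1$. The masses $w_I|I|$ are consistent under subdivision, because $\int\rho_I=0$, and they tend to zero uniformly. So there is a nonatomic probability measure $\mu$ with $\mu(I)=w_I|I|$ for all $I$. Under Lebesgue measure and under $\mu$, the $\rho_j$ are independent and take the value $1$ with probabilities $\frac12$ and $\frac34$, respectively. By the strong law of large numbers, $\mu$ is singular.

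\smallskip
\noindent\emph{Step 2: The Fourier estimate.}
For $\xi\ne0$,
\[
 |\widehat{\rho_I}(\xi)|
 \le2\Bigl(\frac{|I|}{\ell_I}\Bigr)^{1/2}\min\Bigl\{\ell_I,\frac2{|\xi|}\Bigr\}
 \le\frac{4|I|^{1/2}}{|\xi|^{1/2}}\min\Bigl\{\ell_I|\xi|,\frac1{\ell_I|\xi|}\Bigr\}^{1/2}.
\]
As the $\ell_I$ are distinct powers of two, summation over all generations gives $\sum_Iw_I|\widehat{\rho_I}(\xi)|\le C|\xi|^{-1/2}$. Let $u$ be as in the statement, and put $f:=u'\in L^\infty$. By Plancherel's theorem,
\begin{equation}\label{eq:drift}
 \sum_Iw_I\Bigl|\int f\rho_I\Bigr|\le C\int|\xi|^{1/2}|\widehat u(\xi)|\dd\xi<\infty.
\end{equation}

\smallskip
\noindent\emph{Step 3: Convergence along the partitions.}
On each $I\in\Pa_j$, let $f_j$ equal the Lebesgue mean of $f$ over $I$. On such an $I$, the conditional expectation $e_j:=\E_\mu(f_{j+1}-f_j\mid\Pa_j)$ equals
\[
 \frac1{|I|}\int_I(f_{j+1}-f_j)\bigl(1+\tfrac12\rho_I\bigr)=\frac1{2|I|}\int f\rho_I.
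\]
Hence $\sum_j\E_\mu|e_j|<\infty$ by \eqref{eq:drift}. Thus $f_j-\sum_{i<j}e_i$ is a martingale bounded in $L^1(\mu)$, and $f_j$ converges $\mu$-almost everywhere. Moreover, $|f_j|\le\norm f_\infty$ and
\[
 \E_\mu(f_{j+1}-f_j)^2=\E_\mu f_{j+1}^2-\E_\mu f_j^2-2\,\E_\mu(f_je_j).
\]
Summing this identity gives
\begin{equation}\label{eq:square}
 \sum_j\E_\mu(f_{j+1}-f_j)^2<\infty.
\end{equation}

\smallskip
\noindent\emph{Step 4: Intermediate scales.}
Let $I_j(x)$ be the member of $\Pa_j$ containing $x$, and let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator. For $I\in\Pa_j$ and $x\in I$, put
\[
 g_I:=(f_{j+3}-f_j)\mathbf 1_I,\qquad m_j(x):=\inf_{y\in I_{j+3}(x)}\mathcal Mg_I(y).
\]
Both functions are constant on the members of $\Pa_{j+3}$, and $w_I/8\le w_{j+3}\le4w_I$ on $I$. The $L^2$ maximal inequality therefore gives
\[
 \int_Im_j^2\dd\mu\le4w_I\int(\mathcal Mg_I)^2\le Cw_I\int g_I^2\le C\int_I(f_{j+3}-f_j)^2\dd\mu.
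\]
By \eqref{eq:square}, $\sum_j\E_\mu m_j^2<\infty$, so $m_j\to0$ $\mu$-almost everywhere.

Let $B_j$ be the set of $x$ within distance $2\delta_{j+1}$ of an endpoint of $I_j(x)$. For $I\in\Pa_j$, the set $B_j\cap I$ is covered by pieces of $I$ of total length at most $6\delta_{j+1}$. By \eqref{eq:mesh}, $\mu(B_j)\le9\cdot4^{-j-1}$. Hence $\mu$-almost every $x$ lies in only finitely many $B_j$.

\smallskip
\noindent\emph{Step 5: Differentiability.}
Fix $x$ such that $f_j(x)$ converges, $m_j(x)\to0$, and $x\notin B_j$ for all large $j$. For small $h\ne0$, choose $j$ with $\delta_{j+2}<|h|\le\delta_{j+1}$. The closed interval $J$ with endpoints $x$ and $x+h$ then lies in $I_j(x)$. Since $f-f_{j+3}$ has integral zero over each member of $\Pa_{j+3}$,
\[
 \Bigl|\int_J(f-f_{j+3})\Bigr|\le4\norm f_\infty\delta_{j+3}\le4^{-j-2}\norm f_\infty|h|.
\]
The interval $J\cup I_{j+3}(x)$ has length at most $2|h|$, so
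\[
 \int_J|f_{j+3}-f_j(x)|\le2|h|\,m_j(x).
\]
Consequently,
\[
 \Bigl|\frac{u(x+h)-u(x)}h-f_j(x)\Bigr|\le2m_j(x)+4^{-j-2}\norm f_\infty.
\]
As $h\to0$ we have $j\to\infty$. Thus $u'(x)$ exists and equals $\lim_jf_j(x)$.
\end{proof}

\subsection{The two parities}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Part~(iv) is contained in Proposition~\ref{prop:reduction}. The necessity statements in (ii) and (iii) follow from Theorem~\ref{thm:zahorski}.

Let $u_1$ be the function given by Lemma~\ref{lem:Gdelta} for a $G_\delta$ set $G$. If $u_2$ is Lipschitz, the difference quotients of $u_1+u_2$ are unbounded at each point of $G$. Since $u_1$ is differentiable elsewhere,
\[
 \ND(u_1+u_2)=G\cup\ND(u_2).
\]
Taking $u_2$ from Lemma~\ref{lem:small} gives $u_1+u_2\in A_\loc^{1/2}\subset A^0_\loc$, and Proposition~\ref{prop:reduction} proves (i). Taking $u_2$ from Theorem~\ref{thm:zahorski} gives $u_1+u_2\in A^0_\loc$ by \eqref{eq:sobolev}, which completes (ii).

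For (iii), take $\mu$ from Proposition~\ref{prop:measure}, and choose a compact null set $K\subset[0,1]$ with $\mu(K)>0$. Define
\[
 E:=\bigcup\{a+bK:\ a,b\in\mathbb Q,\ a,b>0,\ a+b<\pi\}.
\]
This is a null $F_\sigma$ set, and it is meagre. Suppose that $E=\ND(u)$ with $u\in A_\loc^{1/2}$. The relatively closed sets
\[
 F_n:=\{x\in(0,\pi):|u(y)-u(x)|\le n|y-x|\text{ for all }y\in(0,\pi),\ |y-x|<1/n\}
\]
cover $(0,\pi)\setminus E$. By Baire's theorem, some $F_n$ contains an open interval $J$ of length less than $1/n$, and $u$ is Lipschitz on $J$. Choose rational $a,b>0$ with $[a,a+b]\subset J$, and $\eta\in C_c^\infty(J)$ equal to $1$ near $[a,a+b]$. Proposition~\ref{prop:measure}, applied to $x\mapsto(\eta u)(a+bx)$, shows that $u$ is differentiable at some point of $a+bK\subset E$. This is a contradiction, and Proposition~\ref{prop:reduction} gives (iii).
\end{proof}

\section{The differentiability index for real orders}

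Denote by $r_*(d,s)$ the greatest integer $r$ with $\Psi_d(s)\subset C^r(0,\pi)$. Theorem~\ref{thm:known} gives its value for $s\in2\Nzero$. We can now give it for all $s$, with examples that fail everywhere.

\begin{corollary}\label{cor:index}
Let $d\ge1$, $s\ge0$, and $\sigma:=s+(d-1)/2$. The index and the optimal interior estimate are as follows.
\begin{center}
\begin{tabular}{@{}ccc@{}}
\toprule
Order at zero & $r_*(d,s)$ & $\Delta_h^r\psi$ for $r>\sigma$\\
\midrule
$s\in2\Nzero$ & $\lfloor\sigma\rfloor$ & $o(h^\sigma)$\\
$s\notin2\Nzero$ & $\lceil\sigma\rceil-1$ & $O(h^\sigma)$\\
\bottomrule
\end{tabular}
\end{center}
There is $\psi\in\Psi_d^+(s)$ whose derivative of order $r_*(d,s)+1$ exists at no point of $(0,\pi)$, and which belongs neither to $\Psi_{d+1}$ nor to $\Psi_d(s')$ for any $s'>s$.
\end{corollary}

\begin{proof}
Let $p$ be the integer in the middle column. For $\psi\in\Psi_d(s)$ and $\eta\in C_c^\infty(0,\pi)$, Lemma~\ref{lem:origin} and Proposition~\ref{prop:local}(a) give $\norm{\eta\psi}_{A^p}<\infty$. Hence $\psi\in C^p(0,\pi)$.

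Now take the function $\psi$ constructed for Theorem~\ref{thm:sharp}(ii) or (iii), with $\omega(h):=h^\sigma/\log(e+1/h)$ in the latter case. If $\psi^{(p+1)}(\theta)$ existed, Taylor's theorem would give a polynomial $P$ with $\psi(\theta+h)-P(h)=o(h^{p+1})$. This is impossible, since $p+1\ge\sigma$ in case (ii) and $p+1>\sigma$ in case (iii).

Finally, suppose that $\psi\in\Psi_d(s')$ for some $s'>s$, or that $\psi\in\Psi_{d+1}$, in which case $\psi\in\Psi_{d+1}(s)$. Theorem~\ref{thm:sharp}(i) then gives $\Delta_h^r\psi=O(h^{\sigma+\epsilon})$ locally uniformly, for some $\epsilon>0$ and the integer $r>\sigma+1$ used in the construction. This contradicts \eqref{eq:lower}, because $t_j\ge ch_j^\sigma/\log(e+1/h_j)$ in both cases.
\end{proof}

\end{document}
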